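\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{All but Finitely Many Toroidal Grids Are 3-Choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Wang and Zhu conjectured that every toroidal grid $T_{m,n}=C_m\Box C_n$ is $3$-choosable. This is known when $mn$ is even, because the Alon--Tarsi number is then $3$. When $mn$ is odd, that number is $4$. We prove the conjecture for all but finitely many pairs $(m,n)$, and for all pairs with $\min(m,n)=3$. We also determine the Alon--Tarsi number of a product of any number of cycles, at most one of which is a triangle.

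\vskip 12pt
\noindent{\bf 2020 MR subject classifications.} 05C15, 05C31
\end{abstract}

\section{Introduction}

Graphs are simple and, apart from the square grid $\Z^2$, finite. List coloring goes back to Vizing \cite{V} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. Given a list $L(v)$ of colors at each vertex, an \emph{$L$-coloring} is a proper coloring that takes the color of every $v$ from $L(v)$. A graph $G$ is \emph{$k$-choosable} if such a coloring exists whenever all lists have size $k$, and the least such $k$ is denoted by $\chi_l(G)$. The polynomial method of Alon and Tarsi \cite{AT} gives $\chi_l(G)\le AT(G)$, where $AT(G)$ is the \emph{Alon--Tarsi number} (see Section 2).

For $m,n\ge3$, the \emph{toroidal grid} $T_{m,n}$ is the Cartesian product $C_m\Box C_n$ of two cycles. Cai, Wang and Zhu \cite{CWZ} conjectured that it is always $3$-choosable. Kaul and Mudrock \cite{KM} settled the product of a cycle and a path. Li, Shao, Petrov and Gordeev \cite{LSPG} proved that $AT(T_{m,n})$ is $3$ if $mn$ is even and $4$ if $mn$ is odd. This confirms the conjecture in the first case, and shows that the Alon--Tarsi number cannot confirm it in the second. Gordeev and Petrov \cite{GP} extended the even case to other products, and Xu and Zhu \cite{XZ} recently treated several families of $4$-regular circulants. We know of no earlier solution for odd $mn$, except for $T_{3,3}$, which is the line graph of $K_{3,3}$ and is covered by Galvin's theorem \cite{G}.

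Our main result is that
$$\chi_l(T_{m,n})=3\quad\text{for all but finitely many pairs } m,n\ge3.$$
No exception has $\min(m,n)=3$. The result stops short of the full conjecture: we do not show that the set of exceptions is empty, and we give no numerical bound for it.

We also extend the formula of \cite{LSPG} to all dimensions. If at most one $n_i$ equals $3$, then
$$AT(C_{n_1}\Box\cdots\Box C_{n_d})=\begin{cases}d+2,&\text{all $n_i$ odd},\\ d+1,&\text{otherwise}.\end{cases}$$
The second line was obtained in \cite{GP} when the odd lengths $2k_i+1$ satisfy $\sum 1/k_i\le1$.

The main result has two independent halves. For fixed $m$ and large $n$, we use the lists to modify the graph polynomial at one place, so that its central coefficient no longer vanishes. The antisymmetric transfer matrix used here comes from \cite{LSPG,GP}. The idea of extracting information on the lists from a graph polynomial whose Alon--Tarsi coefficients vanish appears, in a different form, in the work of Dvo\v{r}\'ak \cite{D}. For large $m$ and $n$, we color a closed diagonal path first and apply the theorem of Alon and Tarsi to the bipartite graph that remains.

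Section 2 collects the tools, Section 3 contains the proofs, and Section 4 lists what remains open.

\section{Preliminaries}

Fix a reference orientation of $G=(V,E)$. The \emph{graph polynomial} is $f_G=\prod_{(u,v)\in E}(x_u-x_v)$, and $AT(G)$ is the least $k$ such that $f_G$ has a monomial with non-zero coefficient and all exponents below $k$. The \emph{sign} of an orientation is $-1$ to the number of edges on which it differs from the reference. The coefficient of $\prod x_v^{t_v}$ in $f_G$ is the sum of the signs of the orientations with outdegrees $t_v$.

Let $\gamma_G(\xi)$ be the coefficient of $\prod x_v^{\deg(v)/2+\xi_v}$. It is \emph{central} if $\xi=0$, and \emph{almost central} if all $|\xi_v|\le1$. Reversing every edge gives
\begin{equation}\label{eq:rev}
\gamma_G(-\xi)=(-1)^{|E|}\gamma_G(\xi).
\end{equation}

\begin{theorem}[\cite{AT}, with the orientation theorem of \cite{H}]\label{thm:bip}
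A bipartite graph is $L$-colorable if every vertex set $S$ spans at most $\sum_{v\in S}(|L(v)|-1)$ edges.
\end{theorem}

\begin{theorem}[\cite{GP}]\label{thm:GP}
If all degrees of $H$ are even and $f_H$ has a non-zero almost central coefficient, then the central coefficient of $f_{H\Box C_{2k}}$ is non-zero for every $k\ge2$.
\end{theorem}

The next lemma is a variant of the reduction argument in \cite{AT}. Note that $t$ may give two colors the same value.

\begin{lemma}\label{lem:replace}
Let $G$ be $4$-regular, with lists of size $3$. Let $E_0$ be a set of edges and $V_0$ the set of their ends. Let $t$ map the colors to $\mathbb R$ and be injective on $L(v)$ for each $v\in V_0$. Let $Q$ be a polynomial of degree $|E_0|$ in the variables $x_v$, $v\in V_0$, that vanishes at each point of $\prod_{v\in V_0}t(L(v))$ at which the ends of some edge of $E_0$ have equal values. If $\prod x_v^2$ has a non-zero coefficient in $Qf_{G-E_0}$, then $G$ is $L$-colorable.
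\end{lemma}

\begin{proof}
Suppose it is not. For a real function $s$ on the colors, divide $f_G$ by the cubics $\prod_{c\in L(v)}(x_v-s(c))$. The remainder has degree at most $2$ in each variable, and its coefficients are polynomials in $s$. For injective $s$ it vanishes on $\prod s(L(v))$, and hence is zero. So it is also zero for $s=t$.

By interpolation, $Q$ is congruent modulo the cubics for $t$ to a multiple of $\prod_{(u,v)\in E_0}(x_u-x_v)$. Thus $Qf_{G-E_0}$ has remainder zero too. But this polynomial has degree $2|V|$, so the division does not change its coefficient of $\prod x_v^2$.
\end{proof}

We take $\Z_n\times\Z_m$ as the vertex set of $T_{m,n}$, so the columns have length $m$. The reference orientation points east and north. A \emph{face} is a unit square, and opposite corners of a face are \emph{diagonal neighbors}. From now on all given lists have size $3$.

\section{Main results}

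\subsection{Grids with one side fixed}

Let $m,n\ge3$ be odd. Define $\kappa_i=\kappa_i(m,n)$ as the sum of the signs of the orientations of $T_{m,n}$ that have all outdegrees $2$ and satisfy the following condition.
\begin{itemize}
\item[$\kappa_0$:] The edges leaving $(0,0)$ point east and north.
\item[$\kappa_1$:] The edges leaving $(0,0)$ are vertical, and those leaving $(1,1)$ point west and south.
\item[$\kappa_2$:] The edges leaving $(0,0)$ are horizontal, and those leaving $(1,1)$ point west and south.
\end{itemize}

\begin{lemma}\label{lem:criterion}
If $\kappa_0\kappa_1\kappa_2\ne0$, then $T_{m,n}$ is $3$-choosable.
\end{lemma}

\begin{proof}
Suppose that $G=T_{m,n}$ has no $L$-coloring. We exclude four configurations, and then show that one of them must occur.

Let $v_1v_2v_3v_4$ be a face, with variables $x_1,\dots,x_4$ and edge set $E_0$. Write $\E(Q)$ for the coefficient of $\prod x_v^2$ in $Qf_{G-E_0}$. For $Q$ of degree $4$, it depends only on the top-degree part of $Q$.

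The horizontal and vertical reflections that preserve the face each reverse $mn-2$ edges of $G-E_0$, so they change the sign of $\E$. Also $\E(x^\alpha)=\E(x^{(2,2,2,2)-\alpha})$ by \eqref{eq:rev}. Hence $\E$ vanishes on each quartic monomial that some reflection fixes or sends to its complement, and it clearly vanishes if an exponent exceeds $2$. Only four monomials remain, and
$$\E(x_1^2x_2x_4)=\E(x_3^2x_2x_4)=-\E(x_2^2x_1x_3)=-\E(x_4^2x_1x_3)=:\kappa.$$
By definition $\pm\kappa_0=\E\bigl(x_1^2(x_2-x_3)(x_3-x_4)\bigr)=-\kappa$, so $\kappa\ne0$.

Lemma~\ref{lem:replace} now excludes the following. Except in (b) we take $t$ injective and identify colors with their values. For $c\in L(v)$ put $q_v=\prod_{b\in L(v)\setminus\{c\}}(x_v-b)$.

\smallskip
(a) \emph{A color $c$ of $v_1$ is absent from $v_2$ and $v_4$.} Take $Q=q_{v_1}(x_2-x_3)(x_3-x_4)$. Then $\E(Q)=-\kappa$.

(b) \emph{Each color of the face occupies either all four vertices or exactly the two ends of one edge.} Opposite edges then carry equally many colors of the second kind. Let $t$ identify these in pairs, so that the four lists have the same image $B$, with $|B|=3$. Put $h(x)=\prod_{\beta\in B}(x-\beta)$ and
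$$Q=\frac{h(x_1)-h(x_3)}{x_1-x_3}\,(x_1-x_2)(x_1-x_4).$$
On $B^4$ this vanishes unless $x_1=x_3\notin\{x_2,x_4\}$, and $\E(Q)=2\kappa$.

(c) \emph{The lists of $v_1,\dots,v_4$ are $abe,\ abe,\ bcd,\ acd$.} Take $Q=(x_1-a)(x_1-e)(x_2-b)(x_3-x_4)$. Then $\E(Q)=-\kappa$.

(d) \emph{A color $c$ of a vertex $u$ is absent from two opposite neighbors of $u$ and present at a diagonal neighbor $u'$.} By symmetry $u=(0,0)$ and $u'=(1,1)$. This time let $E_0$ consist of the eight edges at $u$ or $u'$. Take $Q=q_uq_{u'}\prod_w(x_w-c)$, where $w$ runs over the other four neighbors of $u$ or $u'$. The top term of $Q$ is the monomial of the orientation of $E_0$ prescribed in $\kappa_1$ or $\kappa_2$, so the coefficient is $\pm\kappa_1$ or $\pm\kappa_2$.

\smallskip
Suppose a color of $v$ is absent from two neighbors of $v$. By (a) these are opposite, and the color is present at the other two. By (d) the same then holds at those two vertices, and so on. So the color occupies a whole row or column through $v$ and is absent from the two adjacent parallel lines. We call this a \emph{thin line}.

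By (a), each color of a face occupies an edge, three vertices or four vertices. By (b), some color occupies exactly three. Since $|L(v_1)|+|L(v_3)|=|L(v_2)|+|L(v_4)|$, we may label the face so that a color $a$ is missed only by $v_3$ and a color $b$ only by $v_4$. Filling in the other colors and using (c), we find three possibilities for the lists of $v_1,\dots,v_4$:
$$\text{I: } abc,\,abc,\,bcd,\,acd;\qquad \text{II: } abc,\,abd,\,bcd,\,acd;\qquad \text{III: } abc,\,abd,\,bde,\,ace.$$
A color is \emph{private} to an edge in a face if it occupies just that edge of the face. In these types, the ends of such an edge have different lists.

Suppose a face has type III. Among all edges in the three types, only its edge $v_3v_4$ has ends sharing exactly one color. So the other face at $v_3v_4$ is of the same kind, and $e$ occupies a thin line $\dots,v_3,v_4,y,\dots$. We have $a\in L(y)$, since otherwise $a$ would occupy a thin line through $v_4v_1$ and be absent from $v_2$. In the face containing $y,v_4,v_1$, the color $e$ is private to $yv_4$. Hence $c\notin L(y)$, so $c$ occupies a thin line and is private to $v_4v_1$. This face therefore has two adjacent edges, each with a private color and each with ends sharing two colors. No type allows that. So all faces have type I or II.

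Call an edge \emph{plain} if its ends have equal lists, and let $p(v)$ count the plain edges at $v$. Each of the $mn$ faces has at most one plain edge, so $\sum p(v)\le mn$. The sum is even, so
\begin{equation}\label{eq:plain}
\sum_v p(v)<mn.
\end{equation}
If $p(v)=0$, each of the four neighbors of $v$ misses one of its three colors, so $v$ lies on a thin line. By \eqref{eq:plain} a thin line exists, say a row. Every face along a thin row has type I, with $v_3v_4$ in that row. So all edges of the row above it are plain, which also rules out thin columns. Thus directly above each vertex with $p=0$ lies a vertex with $p\ge2$. This contradicts \eqref{eq:plain}.
\end{proof}

\begin{lemma}\label{lem:trace}
For each odd $m\ge3$, the numbers $\kappa_0,\kappa_1,\kappa_2$ are non-zero for $n=3$ and for all sufficiently large odd $n$.
\end{lemma}

\begin{proof}
Consider a row or column of odd length $k$. Let $S$ and $S'$ be the sets of positions at which the transversal edges before it and after it have the reference direction. Sum over the orientations of the line that give all its vertices outdegree $2$, including the sign of the edges after it. The result is
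$$M_{S,S'}=(-1)^{k-|S'|}\,\gamma_{C_k}(1_S-1_{S'}).$$
This is zero unless $|S|=|S'|$, so $M$ is a real antisymmetric matrix by \eqref{eq:rev}.

First use the columns. The conditions defining $\kappa_i$ involve two of them, so $\kappa_i=\mathrm{tr}(X_iM^{n-2})$ with $X_i$ independent of $n$. Hence for odd $n\ge3$
$$\kappa_i(m,n)=\sum_{\mu}c_{i,\mu}\,\mu^{(n-3)/2},$$
where $\mu$ runs over the distinct non-zero eigenvalues of $M^2$. These are negative, so their absolute values are distinct. If $\kappa_i(m,3)\ne0$, then some $c_{i,\mu}\ne0$, and the term with the largest such $|\mu|$ dominates for large $n$.

It remains to treat $n=3$, where we use the rows. The blocks of $M$ with $|S|=0,3$ vanish. Index the states with $|S|=1$ by their upward edge and those with $|S|=2$ by their downward edge. Both blocks then equal the matrix $J$ on $\Z_3$ with $J_{i,i\pm1}=\pm1$ and $J_{i,i}=0$. An entry off the diagonal comes from a single orientation of the row. On the diagonal, the eastward cycle contributes $+1$ in the first block and $-1$ in the second, and the westward cycle contributes the opposite.

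The matrix $J^2$ has diagonal entries $-2$ and all other entries $1$. With $g=(-3)^{(m-3)/2}$ we have $J^{m-2}=gJ$ and $J^{m-1}=gJ^2$. The table lists the allowed states from bottom to top: around row $0$ for $\kappa_0$, and around rows $0,1$ for $\kappa_1,\kappa_2$. After each sequence we give the weight of these rows times the weight of the other rows.
$$\begin{array}{c|l|l}
 & |S|=1 & |S|=2\\ \hline
\kappa_0 & (0,0):\ 1\cdot(-2g) & (1,1),\,(2,2):\ (-1)(-2g)\text{ each};\quad (1,2):\ 1\cdot g\\
\kappa_1 & (1,0,0):\ 1\cdot g;\quad (2,0,0):\ (-1)(-g) & (0,1,1):\ 1\cdot(-g)\\
\kappa_2 & (0,2,2):\ 1\cdot g;\quad (0,2,0):\ (-1)\cdot0 & \text{none}
\end{array}$$
So $\kappa_0=3g$ and $\kappa_1=\kappa_2=g$.
\end{proof}

The two lemmas give the first half of the main result.

\begin{theorem}\label{thm:fixed}
For each odd $m\ge3$, the grid $T_{m,n}$ is $3$-choosable for $n=3$ and for all sufficiently large odd $n$.
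\end{theorem}

\subsection{Local savings}

Suppose an independent set $X$ of a $4$-regular graph has been colored. For $v\notin X$, let $k(v)$ be the number of neighbors of $v$ in $X$, and let $\lambda(v)$ be the number of colors of $L(v)$ used on them. The \emph{excess} of $v$ is
$$\eps(v)=\lambda(v)-k(v)/2.$$
For a set $S$ of uncolored vertices, let $\partial S$ be the set of edges from $S$ to the other uncolored vertices. Then $S$ spans $\sum_S(2-k(v)/2)-|\partial S|/2$ edges. So the condition of Theorem~\ref{thm:bip} for the reduced lists reads
\begin{equation}\label{eq:hall}
\eps(S):=\sum_{v\in S}\eps(v)\le\tfrac12|\partial S|\quad\text{for all }S.
\end{equation}
We show that a negative total excess can be created near any place where the lists vary.

Let $A\subseteq\Z^2$ be the set of vertices whose lists contain a given color, and call the other vertices \emph{holes}. Give this color to a finite independent set $X\subseteq A$. A \emph{free ray} at $v$ is a half-line of the grid that starts at $v$, points directly away from a neighbor of $v$ in $X$, and avoids $X$. Distinct free rays have no common edge. Let $\rho(v)$ be the number of free rays at $v$. We call $X$ a \emph{patch} if there is a function $\delta$ on $\Z^2\setminus X$ with
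$$\eps\le\delta,\qquad |\delta|\le\rho/2,\qquad \textstyle\sum_v\delta(v)=-1.$$
A sum of at most $-1$ suffices, since $\delta$ can be raised towards $\rho/2$. We use two kinds of patches.

\smallskip
(P1) Suppose that any two vertices of $X$ in a common row or column are at distance $2$, and that the vertex between them lies in $A$ and has $k=2$. Such a middle vertex has excess $0$, and every other vertex has $\rho=k$. So $|\eps|\le\rho/2$. If $X$ has fewer than $2|X|$ neighbors in $A$, it is a patch with $\delta=\eps$.

\smallskip
(P2) A \emph{shape} is a finite set $P\subseteq A$ that meets each row and column in an interval, and whose two parity classes are each connected by diagonal steps. We claim that a parity class $X$ of $P$ with three adjacent holes is a patch.

Put $\delta_0(v)=\frac12$ if $k(v)=1$, $\delta_0(v)=-\frac12$ if $k(v)=3$, and $\delta_0(v)=0$ otherwise. By the interval condition, the ray at $v$ pointing away from $X$ is free unless its second vertex is in $X$. Hence $|\delta_0|\le\rho/2$, and clearly $\eps\le\delta_0$. An adjacent hole has $\rho=k\le2$ and $\eps=-k/2=\delta_0-1$, so there we may replace $\delta_0$ by $\delta_0-1$.

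It remains to check that $\sum\delta_0\le2$. Let $n_j$ count the vertices with $k=j$, so that $4|X|=\sum jn_j$. The diagonal steps form a connected plane graph on $X$, with at most $(n_2+2n_3+4n_4)/2$ edges and at least $n_4$ bounded faces. Euler's formula gives $n_1-n_3\le4$, as required.

\begin{lemma}\label{lem:patch}
If $A\ne\emptyset$ contains no patch, then there are only finitely many holes.
\end{lemma}

\begin{proof}
\emph{The set $A$ contains a face.} Suppose not, and take degrees in the subgraph induced by $A$. By (P1) all degrees are at least $2$, and no two vertices of degree $2$ have a common neighbor in $A$. If a vertex of $A$ has two opposite neighbors in $A$ and a third one, then the third has degree $2$, because $A$ contains no face. It follows that there are no vertices of degree $4$, and that there is one of degree $3$. Moreover, each vertex of degree $3$ has two opposite neighbors of degree $3$ and one neighbor of degree $2$, its \emph{stem}.

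Say $(0,0)$ has stem $(0,-1)$. Then $(-1,0)$ has stem $(-1,1)$, and $(0,-2)\in A$. If $(0,-2)$ has degree $2$, then $X=\{(-1,1),(0,0),(0,-2)\}$ has five neighbors in $A$. Otherwise its stem is $(0,-1)$, the vertex $(1,-2)$ has stem $(1,-3)$, and $X\cup\{(1,-3)\}$ has seven neighbors in $A$. In both cases (P1) gives a patch.

\emph{The set $A$ contains a half-strip of width $2$.} By (P2), each shape has at most four adjacent holes. Enlarge a face to a rectangle in $A$, by one row or column at a time. If this never stops, we have a half-strip. Otherwise each side of the final rectangle has an adjacent hole, and these four are the only holes adjacent to any shape containing the rectangle. After a reflection and a translation, the south-west corner of the rectangle is $(1,1)$, and $(0,1)\in A$. Add the vertices $(0,1),(0,0),(-1,1),(-1,0),\dots$ in turn. Each is adjacent to the current shape and is not one of the four holes. So it lies in $A$, and adding it gives a shape again.

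\emph{The set $A$ is cofinite.} Say $A$ contains all $(x,y)$ with $x\ge0$ and $y\in\{0,1\}$. Put $s_0=s_1=0$. For $y\ge2$, let $s_y$ be the least $s\ge s_{y-1}$ such that $(x,y)\in A$ for all $x\ge s$. The half-rows found before row $y$, cut off at any far column, form a shape. Hence $s_y$ exists. Each increase $s_y>s_{y-1}$ gives a further adjacent hole $(s_y-1,y)$, so there are at most four increases. The same holds downwards, so $A$ contains an eastern half-plane. This contains half-strips going north and south, which give a northern and a southern half-plane. These in turn give a western one.
\end{proof}

Call a vertex \emph{dirty} if some vertex sharing a face with it has a different list.

\begin{corollary}\label{cor:patch}
There is an absolute constant $r$ such that, for all lists on $\Z^2$ and each dirty vertex $v$, some color has a patch that lies, with its neighbors, within distance $r$ of $v$.
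\end{corollary}

\begin{proof}
Up to renaming colors, a finite box has finitely many list assignments. Being a patch depends only on the lists of $X$ and its neighbors. So if no $r$ works, compactness gives lists on $\Z^2$ with a dirty vertex and no patch. By Lemma~\ref{lem:patch}, each color that occurs is in all but finitely many lists. Then only three colors occur, and no vertex is dirty.
\end{proof}

\subsection{Grids with both sides large}

\begin{theorem}\label{thm:large}
There is $m_0$ such that $T_{m,n}$ is $3$-choosable for all odd $n\ge m\ge m_0$.
\end{theorem}

\begin{proof}
The constants implied by $O(\cdot)$ and $\Omega(\cdot)$ are absolute; they may depend on $r$. Fix integers $R,K,\ell,\Lambda,m_0$ in this order, each sufficiently large in terms of the earlier ones. We color an independent set whose removal leaves a bipartite graph, and verify \eqref{eq:hall} for a function $\delta\ge\eps$.

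\medskip\noindent\emph{Step 1: choosing a seam.}
A \emph{seam} is a sequence $u_i=(i,y_i)$, $i\in\Z_n$, with $y_{i+1}-y_i=\pm1$. So each \emph{step} $u_iu_{i+1}$ goes \emph{up} or \emph{down}. Deleting the seam leaves a bipartite graph: classify $(i,y_i+j)$, $1\le j<m$, by the parity of $j$. The neighbors of the seam form its \emph{top side} $\{(i,y_i+1)\}$ and its \emph{bottom side} $\{(i,y_i-1)\}$.

If $n<4m$, all $n$ steps form one \emph{block}. Otherwise divide them into blocks of at least $2m$ and fewer than $4m$ consecutive steps. Given the heights $y_i$ at the ends of a block, let the seam take $(m-1)/2$ steps up, then $d$ steps down, and then go up. Here $0\le d<m$ is the unique value that gives the prescribed final height. The last part has at least $m/2$ steps. For a single block this holds because $n-2d$ is an odd multiple of $m$ greater than $-m$, and so is at least $m$.

For a given block, let $W\le4m^2$ be the number of dirty vertices in its columns. We choose the heights at the ends of the blocks so that in every block:
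\begin{itemize}
\item[(i)] at most $100W/m$ dirty vertices lie on the seam;
\item[(ii)] at most $100(2\Lambda+1)W/m\le W/2$ dirty vertices lie within vertical distance $\Lambda$ of the seam.
\end{itemize}
If these heights are independent and uniform, then every $y_i$ is uniform. By Markov's inequality a block fails with probability at most $0.02$. This event shares variables with at most two others, and $3e\cdot0.02<1$. So the Lov\'asz local lemma \cite{AS} gives a suitable choice.

Call a block \emph{clean} if its part of the seam has no dirty vertex. By (i), every other block has $W\ge m/100$.

\medskip\noindent\emph{Step 2: coloring the seam.}
Each step spans a face with one vertex on each side. We shall give each step a top and a bottom \emph{charge} in $\{-1,0,1\}$. A charge $z$ guarantees that the ends of the step use at most $1+z$ colors from the list of that side vertex.

Order the colors, and give the ends of all blocks their least colors. In a clean block the lists on the seam are equal. We use their least color throughout, and all charges are $0$.

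Now consider a block that is not clean. If $d>0$, the seam has a \emph{peak} and a \emph{valley} in it. Color the peak arbitrarily, and color backwards along the $\ell$ preceding steps with bottom charge $0$ and top charge $1$. This is possible. Indeed, suppose one end of a step has color $c$, and $w$ is its bottom vertex. If $c\notin L(w)$, any color will do at the other end $u$. If $c\in L(u)$, repeat $c$. Otherwise $L(u)\ne L(w)$, and we use a color of $L(u)\setminus L(w)$. Similarly, color the valley and the $\ell$ steps after it with top charge $0$ and bottom charge $1$. The $2\ell$ side vertices just charged $1$ are called \emph{heavy}.

At most three straight parts of the block remain. Call a step \emph{dirty} if its ends have different lists. Cut each part into \emph{cells} with exactly $K^3$ dirty steps, except that the last cell may have fewer. Cut each cell into at most $K^2$ \emph{groups} with at most $K$ dirty steps each. Color the uncolored ends of the groups arbitrarily, and give the first and last step of each group charge $1$ on both sides.

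For each other step, fix a bijection between the lists at its ends that fixes their common colors. Following these bijections gives three colorings of the inner vertices of a group. In each of them, charge a step that is not dirty $0$. Charge a dirty step, on each side, the number of colors it uses from the list of the side vertex, minus $1$. The three pairs of colors on a step are disjoint, so on each side its three charges sum to at most $0$.

Let $z_1,z_2,z_3\in[-K,K]^2$ be the vectors of total top and bottom charge of the three colorings, and let $\bar z$ be their mean. Then $\bar z\le0$. So the vectors $z_j-\bar z$ dominate the $z_j$ coordinatewise, have norm at most $3K$, and sum to zero. Go through the groups of a cell, each time choosing a $j$ for which $z_j-\bar z$ has non-positive inner product with the sum of the vectors chosen so far. The final sum has norm at most $3K\sqrt{K^2}$. Including the first and last steps of the groups, the cell has total charge at most $5K^2$ on each side. If a total is negative, raise charges $-1$ to $0$ until it is zero. Note that a cell has $O(K^3)$ non-zero charges.

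We now define $\delta$ on the sides. A side vertex with $k=2$ belongs to just one step, and $\delta$ is its charge. The vertices above a peak and below a valley have $k=1$, and get $\delta=\frac12$. Those below a peak and above a valley have $k=3$, and we call them \emph{inner corners}. In a clean block an inner corner has $\lambda\le1$, and gets $\delta=-\frac12$. In other blocks one of its two steps charges it $0$, so $\lambda\le2$, and it gets $\delta=\frac12$. Thus $\eps\le\delta$ and $|\delta|\le1$.

An interval $I$ of one side with $O(m)$ vertices meets $O(1)$ blocks. Every cell other than the last of its part has at least $K^3$ steps. Therefore
\begin{equation}\label{eq:interval}
|\delta(I)|=O\bigl(|I|/K+K^3+\ell\bigr),
\end{equation}
and the term $\ell$ can be omitted if $I$ has no heavy vertex.

Let $D$ be the sum of $\delta$ over both sides of a block. It is a non-negative integer, and it is $0$ for a clean block. For any other block, (i) and $m/100\le W\le4m^2$ give
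\begin{equation}\label{eq:D}
D=O\bigl(W/(Km)+\ell\bigr)=O\bigl(\sqrt W/K\bigr)=O(m/K).
\end{equation}

\medskip\noindent\emph{Step 3: adding patches.}
Block by block, we choose $D$ dirty vertices, called \emph{sites}, in the columns of the block. They are to be at vertical distance more than $\Lambda$ from the seam, and at distance more than $R$ from the sites already chosen in adjacent blocks. By \eqref{eq:D}, the second requirement excludes $O(R^2m/K)\le W/4$ vertices. By (ii), at least $W/4$ candidates remain. They occupy at least $\sqrt W/2$ columns or at least $\sqrt W/2$ rows. So by \eqref{eq:D} we can choose the $D$ sites so that their columns, or else their rows, are pairwise more than $R$ apart.

Apply Corollary~\ref{cor:patch} to the periodic lift of the lists. Color a patch at each site, and use its function $\delta$ on its neighbors. The patches are far from each other and from the seam. Each has $\sum|\delta|=O(1)$ and $\sum\delta=-1$. Put $\delta=0$ on all other uncolored vertices. The values of $\delta$ belonging to each block now sum to zero.

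\medskip\noindent\emph{Step 4: checking cuts.}
The uncolored graph has one large component $H$. Any other component is enclosed by a patch and has no free ray, so $\delta=0$ on it. Hence $\delta(H)=0$, and it is enough to prove
\begin{equation}\label{eq:bond}
|\delta(S)|\le\tfrac12|\partial S|\quad\text{whenever $S$ and $H-S$ are connected.}
\end{equation}
Indeed, for a connected set $S$, applying \eqref{eq:bond} to the components of $H-S$ gives $|\delta(S)|\le|\partial S|/2$. Summing over components extends this to all sets. Then \eqref{eq:hall} holds, and Theorem~\ref{thm:bip} completes the coloring.

Cutting the torus along the seam draws $H$ in an annulus. The sides lie on the two outer faces, and all other faces have diameter $O(1)$. Let $S$ be as in \eqref{eq:bond}, and put $b=|\partial S|$. By planarity, $S$ meets each side in an interval, and $\partial S$ is a cycle of the dual graph. So $S$ is separated from $H-S$ by one or two curves in the annulus, of total length $O(b)$.

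Suppose first that this length is at least $m/100$, so that $b=\Omega(m)$. The curves come within distance $O(1)$ of only $O(b/m)$ blocks. The vertices carrying the values of any other block lie all in $S$ or all outside it, and contribute $0$. By \eqref{eq:interval} and \eqref{eq:D}, each block contributes $O(m/K)$. Hence $|\delta(S)|=O(b/K)\le b/2$.

Otherwise no curve can cross the annulus or go around it. Replacing $S$ by $H-S$ if necessary, we may assume that $S$ has diameter $O(b)$ and less than $m/10$, and meets at most one side. By the choice of the sites, $S$ is adjacent to $O(b/R+1)$ patches. There are four cases.

If $S$ is adjacent to a patch and to the seam, then $b=\Omega(\Lambda)$. So $|\delta(S)|=O(b/R+b/K+K^3+\ell)\le b/2$.

If $S$ is adjacent to two patches but not to the seam, then $b=\Omega(R)$. So $|\delta(S)|=O(b/R)\le b/2$.

If $S$ is adjacent to at most one patch and not to the seam, then the free rays starting in $S$ leave it through distinct edges of $\partial S$. So $b\ge\sum_S\rho(v)\ge2|\delta(S)|$.

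Finally, suppose that $S$ is adjacent to the seam only, and let $I$ be the interval in which it meets a side. From each $v\in I$, walk straight away from each of its $k(v)$ neighbors on the seam until leaving $S$. Each walk leaves through its own edge of $\partial S$, unless it runs into the seam. A vertical walk cannot run into the seam. A horizontal one can do so only at an inner corner, or by joining two vertices of $I$ placed symmetrically on the two straight parts next to an inner corner.

The interval $I$ contains at most one inner corner. If it contains none, then $b\ge\sum_Ik(v)\ge2|\delta(S)|$. Otherwise let $I_0\subseteq I$ be the smallest interval that contains the inner corner and all such pairs. It has $2j+1$ vertices, is centered at the inner corner, and has no heavy vertex. If $j<\ell$, then $\delta$ vanishes on the $j$ vertices to one side of the center, so $|\delta(I_0)|\le j+\frac12$. If $j\ge\ell$, the same bound follows from \eqref{eq:interval}. Counting only the vertical walks from $I_0$, we obtain
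$$b\ge|I_0|+\sum_{v\in I\setminus I_0}k(v)\ge2|\delta(S)|.$$
This proves \eqref{eq:bond}.
\end{proof}

\begin{theorem}\label{thm:main}
$\chi_l(T_{m,n})=3$ for all but finitely many pairs $m,n\ge3$, including all pairs with $\min(m,n)=3$.
\end{theorem}

\begin{proof}
For even $mn$ this is proved in \cite{LSPG}. Let $m\le n$ be odd. The grid contains an odd cycle, so $\chi_l\ge3$. Theorem~\ref{thm:large} covers $m\ge m_0$. Theorem~\ref{thm:fixed} covers all but finitely many $n$ for each $m<m_0$. Since $T_{3,n}\cong T_{n,3}$, it also covers all $n$ for $m=3$.
\end{proof}

\subsection{Products of more cycles}

\begin{lemma}\label{lem:almost}
Let all degrees of $H$ be even. If $f_H$ has a non-zero almost central coefficient, then so has $f_{H\Box C_n}$ for every $n\ge4$.
\end{lemma}

\begin{proof}
Let $\gamma_H(\xi)\ne0$ with all $|\xi_v|\le1$, and put $Y=\{v:\xi_v=1\}$. We first use a sum of squares, as in \cite{GP}. In $f_{H\Box K_2}$, consider the monomial with exponents $\deg_H(v)/2+1_Y(v)$ on the first copy of $H$ and $\deg_H(v)/2+1-1_Y(v)$ on the second. By \eqref{eq:rev} its coefficient is
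$$\pm\sum_{|S|=|Y|}\gamma_H(1_Y-1_S)\,\gamma_H(1_S-1_Y)=\pm\sum_{|S|=|Y|}\gamma_H(1_Y-1_S)^2.$$
It is non-zero, since $S=\{v:\xi_v=-1\}$ contributes.

Split the $n$ copies of $H$ in $H\Box C_n$ into the parts $\{1,2\},\{n\},\{n-1\},\dots,\{5\},\{3,4\}$. Direct each edge between two parts from the earlier part to the later one. Prescribe the exponents above as outdegrees inside the two double parts, and $\deg_H/2+\xi$ inside the single ones. All total outdegrees are then within $1$ of $\deg_H/2+1$. Summing over initial unions of parts shows that these outdegrees force the directions between the parts. So the corresponding coefficient is, up to sign, a product of non-zero coefficients.
\end{proof}

\begin{theorem}
Let $G=C_{n_1}\Box\cdots\Box C_{n_d}$, where at most one $n_i$ equals $3$. Then $AT(G)=d+2$ if all $n_i$ are odd, and $AT(G)=d+1$ otherwise.
\end{theorem}

\begin{proof}
An acyclic orientation is determined by its outdegrees, so every cycle has a non-zero almost central coefficient. Starting from the shortest factor, Lemma~\ref{lem:almost} gives such a coefficient for every subproduct of $G$. Thus $AT(G)\le d+2$. If some $n_i$ is even, Theorem~\ref{thm:GP} gives $AT(G)\le d+1$.

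Since $f_G$ is homogeneous of degree $d|V(G)|$, we have $AT(G)\ge d+1$, with equality only if the central coefficient is non-zero. Let all $n_i$ be odd, and orient each factor cyclically. Reflecting one factor reverses $|V(G)|$ edges, an odd number. So the central coefficient equals its own negative.
\end{proof}

\section{Conclusions}

For the list chromatic number of toroidal grids we now have
$$\chi_l(C_m\Box C_n)=3\quad\text{if}\quad\begin{cases}mn\text{ is even \cite{LSPG}, or}\\ \min(m,n)=3,\text{ or}\\ \max(m,n)\text{ is sufficiently large}.\end{cases}$$
The conjecture of Cai, Wang and Zhu remains open for finitely many pairs of odd $m,n\ge5$. By Lemma~\ref{lem:criterion}, it would follow in full if $\kappa_0,\kappa_1,\kappa_2$ were non-zero for all odd $m$ and $n$. We could not prove this. For the Alon--Tarsi number, products with two or more triangle factors are not covered, and we ask whether the same formula holds for them.

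\end{document}
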